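\documentclass[oneside,letterpaper,11pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Id}{\mathbf 1}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Bsa}{\mathcal B_{\mathrm{sa}}}
\newcommand{\Conj}{\mathcal K}
\newcommand{\Mconj}{\mathcal K_{\mathrm{m}}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}\newtheorem*{teo}{Theorem}
\theoremstyle{plain}\newtheorem{prop}{Proposition}
\theoremstyle{plain}\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}\newtheorem{rem}[prop]{Remark}

\title[Conjugate instants in Hilbert manifolds]{On the Conjugate Instants
of a Geodesic in a Riemannian Hilbert Manifold: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B20}

\begin{document}

\begin{abstract}
Using a one-sided bound for the Riccati equation and an explicitly solvable
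Jacobi equation, we give a short proof of the theorem of Biliotti, Exel,
Piccione and Tausk that describes the possible sets of conjugate instants
along a geodesic in a Riemannian Hilbert manifold.
\end{abstract}

\maketitle

\begin{section}{Introduction}\label{sec:intro}

Consider a geodesic $\gamma:\left[a,b\right[\to M$, $-\infty<a<b\le+\infty$,
in a Riemannian Hilbert manifold $(M,\mathfrak g)$ of finite or infinite
dimension, and write $E_t$ for the differential of $\exp_{\gamma(a)}$ at the
point $(t-a)\gamma'(a)$. One calls $t\in\left]a,b\right[$ {\em conjugate\/}
when $E_t$ is not invertible, {\em monoconjugate\/} when
$\Ker(E_t)\ne\{0\}$, and {\em strictly epiconjugate\/} when $\Img(E_t)$ is
not closed. The {\em multiplicity\/} of $t$ is $\dim\Ker(E_t)$. For
$\Conj\subset\left]a,b\right[$, the symbol $\Conj'$ stands for the set of
limit points of $\Conj$ in $\left[a,b\right[$.

Grossman \cite{Grossman} showed that in infinite dimensions conjugate
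instants may accumulate. Exactly what can happen was determined by Biliotti,
Exel, Piccione and Tausk \cite{BEPT}, and the purpose of this note is to give
a simpler proof of their result:

\begin{teo}
The set $\Conj$ of conjugate instants and the set $\Mconj$ of monoconjugate
instants of a geodesic $\gamma:\left[a,b\right[\to M$ have the following
properties:
\begin{itemize}
\item[(a)] $\Conj$ is a closed subset of $\left[a,b\right[$;
\item[(b)] an instant is strictly epiconjugate if and only if it belongs to
$\Conj'$, and $\Conj\setminus\Conj'\subset\Mconj$;
\item[(c)] $\Mconj$ is countable when the model space of $M$ is separable.
\end{itemize}
In the other direction, let $\Conj\subset\left]a,b\right[$ be any set that is
closed in $\left[a,b\right[$, let
$\Conj\setminus\Conj'\subset\Mconj\subset\Conj$, and let
$\mathfrak m:\Mconj\to\{1,2,\dots,+\infty\}$ be any function. Then some
geodesic $\gamma:\left[a,b\right[\to M$ in a conformally flat Riemannian
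Hilbert manifold has $\Conj$ as its set of conjugate instants and $\Mconj$ as
its set of monoconjugate instants, with multiplicities given by
$\mathfrak m$. For countable $\Mconj$, the model space of $M$ can be taken
separable.
\end{teo}

The only earlier proof known to us is the original one; the survey \cite{BM}
reports the result and refers back to it. That proof takes place in the
Lagrangian Grassmannian of a symplectic Hilbert space. For the direct part, a
chart is obtained from the existence of common complementary Lagrangians
\cite{Compl}, which rests on the spectral theorem for unbounded operators,
and one then follows the spectrum along a path of self-adjoint operators. For
the converse, as in \cite{Distr}, a curve of Lagrangians is extended back to
the initial instant, lifted to the symplectic group, and transformed until it
comes from a Jacobi equation.

None of these steps is needed here. The direct part uses no spectral theory:
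closedness of $\Img(E_t)$ and absence of other conjugate instants near $t$
are both shown to be equivalent to a single inequality, \eqref{eq:key} below.
The main tool is the observation that a self-adjoint solution of the Riccati
equation has derivative bounded from above; the use of that equation on
intervals without conjugate points goes back to Hopf \cite{Hopf} and Green
\cite{Green}. For the converse, we write the metric and its Jacobi fields in
closed form in terms of one self-adjoint operator. Three ingredients are
shared with \cite{BEPT}, and are proved again below: the idea of selecting a
kernel vector at each monoconjugate instant to obtain (c), Helfer's conformal
factor \cite{Helfer}, and an operator with prescribed spectrum and
eigenvalues.

Section~\ref{sec:Jacobi} contains the few facts on Jacobi fields that we
need. Statements (a), (b) and (c) are proved in Section~\ref{sec:direct}, and
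the converse in Section~\ref{sec:converse}.

\end{section}

\begin{section}{The Jacobi operator of a geodesic}\label{sec:Jacobi}

All Hilbert spaces are real, and $\Bsa(\Hcal)$ is the space of bounded
self-adjoint operators on $\Hcal$. Identify the tangent spaces along $\gamma$
with $\Hcal=T_{\gamma(a)}M$ by parallel transport. The Jacobi equation then
reads $v''=Rv$, for a smooth curve $R:\left[a,b\right[\to\Bsa(\Hcal)$. Let
$U$ be the curve of bounded operators, smooth in the operator norm, that
solves:
\begin{equation}\label{eq:U}
U''=RU,\qquad U(a)=0,\qquad U'(a)=\Id.
\end{equation}
The Jacobi fields vanishing at $a$ are the curves $t\mapsto U(t)x$, and
$U(t)=(t-a)E_t$ (see \cite{Lang} or \cite[Section~3]{BM}). We may therefore
replace $E_t$ with $U(t)$ in all the definitions of the Introduction.

The following lemma is classical; its last item is due to Grossman
\cite{Grossman}.

\begin{lem}\label{thm:basic}
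Fix $t\in\left[a,b\right[$ and abbreviate $U=U(t)$, $U'=U'(t)$.
\begin{itemize}
\item[(1)] There is $\kappa>0$ such that
$\Vert Ux\Vert^2+\Vert U'x\Vert^2\ge\kappa^2\Vert x\Vert^2$ for all
$x\in\Hcal$.
\item[(2)] A pair $(z,w)\in\Hcal\oplus\Hcal$ has the form $(Ux,U'x)$ if and
only if $\langle z,U'y\rangle=\langle w,Uy\rangle$ for all $y\in\Hcal$. In
particular:
\begin{equation}\label{eq:sym}
\langle Ux,U'y\rangle=\langle U'x,Uy\rangle,\qquad x,y\in\Hcal.
\end{equation}
\item[(3)] If $U$ is injective and has closed range, then it is invertible.
\end{itemize}
\end{lem}
\begin{proof}
Solving the Jacobi equation backwards from $t$ to $a$ defines a bounded
operator that sends $(Ux,U'x)$ to $(0,x)$. This gives (1).

For (2), let $v$ be the Jacobi field with $v(t)=z$ and $v'(t)=w$. As $R$ is
self-adjoint, the function
$s\mapsto\langle v(s),U'(s)y\rangle-\langle v'(s),U(s)y\rangle$ has zero
derivative. Comparing its values at $t$ and at $a$, we get
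$\langle z,U'y\rangle-\langle w,Uy\rangle=\langle v(a),y\rangle$. Both
conditions in (2) thus say that $v(a)=0$.

For (3), let $w$ be orthogonal to $\Img(U)$. By (2), $(0,w)=(Ux,U'x)$ for
some $x$. Injectivity forces $x=0$, so $w=0$. The range is therefore dense as
well as closed.
\end{proof}

\end{section}

\begin{section}{The structure of the set of conjugate instants}
\label{sec:direct}

\begin{subsection}{The range is closed exactly where conjugate instants do
not accumulate}

Statements (a) and (b) will be read off from the next proposition.

\begin{prop}\label{thm:main}
For each $t\in\left[a,b\right[$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $U(t)$ has closed range;
\item[(ii)] there is $C\ge0$ such that
\begin{equation}\label{eq:key}
\big\vert\langle U(t)x,U'(t)x\rangle\big\vert\le C\,\Vert U(t)x\Vert^2
\quad\text{for all $x\in\Hcal$};
\end{equation}
\item[(iii)] $U(s)$ is invertible for all $s\ne t$ in some neighborhood of
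$t$ in $\left[a,b\right[$.
\end{itemize}
\end{prop}
\begin{proof}
When no argument is shown, $U$ and $U'$ are evaluated at $t$.

\smallskip
(i)$\Rightarrow$(ii). By the open mapping theorem there is a constant $C_0$
such that for every $x$ one can find $y$ with $Uy=Ux$ and
$\Vert y\Vert\le C_0\Vert Ux\Vert$. By \eqref{eq:sym}:
\[\vert\langle Ux,U'x\rangle\vert=\vert\langle Uy,U'x\rangle\vert
=\vert\langle U'y,Ux\rangle\vert\le C_0\Vert U'\Vert\,\Vert Ux\Vert^2.\]

\smallskip
(ii)$\Rightarrow$(iii). If $h$ is so small that $1-2C\vert h\vert\ge h^2$,
then \eqref{eq:key} and Lemma~\ref{thm:basic}(1) give:
\[\Vert Ux+hU'x\Vert^2\ge\big(1-2C\vert h\vert\big)\Vert Ux\Vert^2
+h^2\Vert U'x\Vert^2\ge\kappa^2h^2\Vert x\Vert^2.\]
Since $\Vert U(t+h)-U-hU'\Vert=\mathrm o(\vert h\vert)$, for small $h\ne0$ we
have $\Vert U(t+h)x\Vert\ge\frac\kappa2\vert h\vert\,\Vert x\Vert$ for all
$x$. Hence $U(t+h)$ is injective with closed range, and it is invertible by
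Lemma~\ref{thm:basic}(3).

\smallskip
(iii)$\Rightarrow$(ii). We may assume $t>a$, because $U(a)=0$. Choose
$\delta>0$ such that $U(s)$ is defined and invertible for
$0<\vert s-t\vert\le\delta$, and let $k$ be the maximum of $\Vert R\Vert$ on
$[t-\delta,t+\delta]$. For such $s$, the operator $S(s)=U'(s)U(s)^{-1}$ is
self-adjoint by \eqref{eq:sym}, so \eqref{eq:U} yields:
\[S'=R-S^2\le k\Id.\]
Let $0<h\le\delta$. Integrating over $[t+h,t+\delta]$ and over
$[t-\delta,t-h]$, we find:
\[S(t+h)\ge-C\Id,\qquad S(t-h)\le C\Id,\]
where $C=k\delta+\Vert S(t+\delta)\Vert+\Vert S(t-\delta)\Vert$. Testing
these inequalities on the vectors $U(t+h)x$ and $U(t-h)x$ respectively gives:
\begin{align*}
\langle U(t+h)x,U'(t+h)x\rangle&\ge-C\,\Vert U(t+h)x\Vert^2,\\
\langle U(t-h)x,U'(t-h)x\rangle&\le C\,\Vert U(t-h)x\Vert^2.
\end{align*}
As $h\to0$, they become the two halves of \eqref{eq:key}.

\smallskip
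(ii)$\Rightarrow$(i). The bilinear form $\langle Ux,U'y\rangle$ is symmetric
by \eqref{eq:sym}, so polarization of \eqref{eq:key} gives
$\vert\langle Ux,U'y\rangle\vert\le
\frac C2\big(\Vert Ux\Vert^2+\Vert Uy\Vert^2\big)$.
Replacing $(x,y)$ with $(rx,y/r)$ and taking the infimum over $r>0$, we get:
\[\vert\langle z,U'y\rangle\vert\le C\,\Vert z\Vert\,\Vert Uy\Vert,
\qquad y\in\Hcal,\]
first for $z=Ux$ and then, by continuity, for every
$z\in\overline{\Img(U)}$. We finish with the usual passage from a
majorization to a range inclusion (compare \cite{Douglas}). For such a $z$,
the rule $Uy\mapsto\langle z,U'y\rangle$ is a well defined bounded linear
functional on $\Img(U)$. By the Riesz representation theorem, there is $w$
with $\langle z,U'y\rangle=\langle w,Uy\rangle$ for all $y$.
Lemma~\ref{thm:basic}(2) now shows that $z\in\Img(U)$.
\end{proof}

\begin{proof}[Proof of statements (a) and (b)]
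Since $U(a)=0$ has closed range, (iii) holds at $a$, and so $a\notin\Conj'$.
The invertible operators form an open set, so $\Conj$ is closed in
$\left]a,b\right[$. Together these facts prove (a). For
$t\in\left]a,b\right[$, condition (i) fails precisely when $t$ is strictly
epiconjugate, and (iii) fails precisely when $t\in\Conj'$. Finally, if
$t\in\Conj\setminus\Conj'$, then $U(t)$ has closed range and is not
invertible, so $t\in\Mconj$ by Lemma~\ref{thm:basic}(3).
\end{proof}

\end{subsection}

\begin{subsection}{Separability allows only countably many monoconjugate
instants}

Here only Lemma~\ref{thm:basic} is needed.

\begin{proof}[Proof of statement (c)]
For every $t\in\Mconj$ pick $x_t\ne0$ in $\Ker\big(U(t)\big)$. Discrete
subsets of the separable metric space $\R\times\Hcal$ are countable, so it is
enough to show that $\{(t,x_t):t\in\Mconj\}$ is discrete. Suppose that
$(t_n,x_{t_n})\to(t,x_t)$ with $t_n\ne t$. We have $U(t_n)x_{t_n}=0$ and, by
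\eqref{eq:sym},
$\langle U(t)x_{t_n},U'(t)x_t\rangle=\langle U'(t)x_{t_n},U(t)x_t\rangle=0$.
Therefore:
\[0=\Big\langle\frac{U(t_n)-U(t)}{t_n-t}\,x_{t_n},\,U'(t)x_t\Big\rangle
\longrightarrow\Vert U'(t)x_t\Vert^2.\]
Thus $U(t)x_t=U'(t)x_t=0$, which contradicts Lemma~\ref{thm:basic}(1).
\end{proof}

\end{subsection}

\end{section}

\begin{section}{Constructing a geodesic with prescribed conjugate instants}
\label{sec:converse}

After a translation of the parameter, we assume that $a=0$. The next
proposition turns the spectrum of an operator into a set of conjugate
instants. The form of the conformal factor is Helfer's (\cite{Helfer}; see
also \cite[Lemma~2.1]{Distr}). Our choice of $R$ comes from the classical
Liouville transformation of the harmonic oscillator, with a time change that
stops each oscillation before its second positive zero.

\begin{prop}\label{thm:model}
Let $c>0$ and let $A\in\Bsa(\Hcal)$ have spectrum contained in $[2,4]$. Set:
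\[R(t)=\frac{c^2}{(c^2+t^2)^2}\,(\Id-A^2)\quad(t\in\R),\qquad
f(t)=\frac\pi{\arctan(t/c)}\quad(t>0).\]
On $M=\Hcal\oplus\R$ consider the metric
$\mathfrak g=e^\Omega\langle\cdot,\cdot\rangle$, where
$\Omega(x,t)=\langle R(t)x,x\rangle$. Then $\gamma(t)=(0,t)$ is a geodesic,
and for each $t>0$ there is an invertible operator $G_t$ on $\Hcal$ such
that:
\begin{equation}\label{eq:Et}
E_t=\big[G_t\big(A-f(t)\Id\big)\big]\oplus\Id_\R.
\end{equation}
\end{prop}
\begin{proof}
The geodesics of $\mathfrak g$ are the solutions $p$ of the Euler--Lagrange
equation for $\frac12e^{\Omega(p)}\Vert p'\Vert^2$, namely:
\[p''=\tfrac12\Vert p'\Vert^2\,\nabla\Omega(p)
-\langle\nabla\Omega(p),p'\rangle\,p'.\]
Here $\nabla\Omega(x,t)=\big(2R(t)x,\langle R'(t)x,x\rangle\big)$ is the flat
gradient. It vanishes along $\gamma$, so $\gamma$ is a geodesic. Its
derivative at $\gamma(t)$ in the direction $(v,\tau)$ is $(2R(t)v,0)$, which
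is orthogonal to $\gamma'=(0,1)$. The linearization of the geodesic equation
along $\gamma$ is therefore $v''=Rv$, $\tau''=0$. Differentiating the family
of geodesics $\exp_0\big(t(\gamma'(0)+\varepsilon w)\big)$ at
$\varepsilon=0$, we conclude that $tE_t=U(t)\oplus t\Id_\R$, where $U$ solves
\eqref{eq:U}.

To compute $U$, put:
\[\rho(t)=\sqrt{c^2+t^2},\qquad\theta(t)=\arctan(t/c),\qquad
u(t,\omega)=\rho(t)\,\frac{\sin\big(\omega\theta(t)\big)}\omega.\]
From $\rho^2\theta'=c$ we get $2\rho'\theta'+\rho\theta''=0$. Since also
$\rho''=c^2/\rho^3$, it follows that:
\[\partial_t^2u=\frac{c^2}{\rho^4}\,(1-\omega^2)\,u,\qquad u(0,\omega)=0,
\qquad\partial_tu(0,\omega)=1.\]
The function $u$ is smooth on $\R\times[2,4]$, so the continuous functional
calculus of $A$ commutes with $\partial_t$, and hence $U(t)=u(t,A)$.

Fix $t>0$. For $\omega\in[2,4]$ we have $0<\omega\theta(t)<2\pi$, so
$u(t,\omega)=0$ if and only if $\omega=f(t)$, and such a zero is simple.
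Consequently $u(t,\omega)=t\,g_t(\omega)\big(\omega-f(t)\big)$ for a
continuous function $g_t$ without zeros on $[2,4]$. Take $G_t=g_t(A)$.
\end{proof}

It remains to choose $A$. The statement below appears in \cite{BEPT}. As is
done there, we add a multiplication operator without eigenvalues to a
diagonal operator; the former is obtained here from a single bisection scheme
of the usual Cantor type.

\begin{lem}\label{thm:operator}
Let $F\subset\R$ be compact and nonempty, let $F_{\mathrm m}\subset F$
contain the isolated points of $F$, and let
$\mathfrak n:F_{\mathrm m}\to\{1,2,\dots,+\infty\}$ be a function. Some
bounded self-adjoint operator $A$ has spectrum $F$ and set of eigenvalues
$F_{\mathrm m}$, with multiplicities $\mathfrak n$. If $F_{\mathrm m}$ is
countable, $A$ can be taken to act on a separable space.
\end{lem}
\begin{proof}
For $\lambda\in F_{\mathrm m}$ let $\Hcal_\lambda$ be a separable Hilbert
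space of dimension $\mathfrak n(\lambda)$, and let $D$ be the operator on
$\bigoplus_\lambda\Hcal_\lambda$ that equals $\lambda\Id$ on $\Hcal_\lambda$.
It has the required eigenvalues and multiplicities, and its spectrum is
$\overline{F_{\mathrm m}}$. If this is all of $F$, take $A=D$. Otherwise,
$F\setminus\overline{F_{\mathrm m}}$ is open in $F$ and contains no isolated
point of $F$. Its closure $P$ is then {\em perfect}, by which we mean
compact, nonempty and without isolated points. It suffices to find a
self-adjoint operator $B$ on a separable space, with spectrum $P$ and no
eigenvalues, and to take $A=D\oplus B$.

If $Q\subset\R$ is perfect and $m$ is the midpoint of its convex hull, then
the sets
\[Q_0=\overline{Q\cap\left]-\infty,m\right[},\qquad
Q_1=\overline{Q\cap\left]m,+\infty\right[}\]
are perfect, have union $Q$, and have at most half the diameter of $Q$.
Starting from $P$ and splitting $n$ times, we obtain $2^n$ perfect sets
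$P_{\epsilon_1\ldots\epsilon_n}$. Let $\phi:\{0,1\}^\N\to P$ send $\epsilon$
to the unique point of $\bigcap_nP_{\epsilon_1\ldots\epsilon_n}$; this map is
continuous and onto. For each $n$, the convex hulls of the $2^n$ pieces are
nondegenerate intervals with disjoint interiors, so no point lies in three
pieces. Hence $\phi$ is at most two-to-one.

Give $\{0,1\}^\N$ the fair coin-tossing measure, and let $B$ be
multiplication by $\phi$ on the separable space $L^2\big(\{0,1\}^\N\big)$.
Nonempty open sets have positive measure, so the spectrum of $B$, which is
the essential range of $\phi$, equals $P$. The level sets of $\phi$ are
finite, hence null, so $B$ has no eigenvalues.
\end{proof}

\begin{proof}[Proof of the converse part of the Theorem]
If $\Conj$ is empty, take a straight line in $\ell^2$. Otherwise put
$c=\inf\Conj$, which is positive because $\Conj$ is closed in
$\left[0,b\right[$ and omits $0$. The function $f$ of
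Proposition~\ref{thm:model} is a homeomorphism from $\left]0,+\infty\right[$
onto $\left]2,+\infty\right[$ that maps $\left[c,+\infty\right[$ onto
$\left]2,4\right]$. Set:
\[F=\overline{f(\Conj)}\subset[2,4],\qquad F_{\mathrm m}=f(\Mconj),\qquad
\mathfrak n=\mathfrak m\circ f^{-1}.\]
An isolated point of $F$ belongs to $f(\Conj)$ and is isolated there, so it
lies in $f(\Conj\setminus\Conj')\subset F_{\mathrm m}$. Let $A$ be given by
Lemma~\ref{thm:operator}, and restrict the geodesic of
Proposition~\ref{thm:model} to $\left[0,b\right[$.

By \eqref{eq:Et}, an instant $t\in\left]0,b\right[$ is conjugate if and only
if $f(t)\in F$. As $\Conj$ is closed in $\left[0,b\right[$, this means
$t\in\Conj$. Moreover, $\Ker(E_t)$ is isomorphic to
$\Ker\big(A-f(t)\Id\big)$, which has dimension $\mathfrak m(t)$ for
$t\in\Mconj$ and is zero otherwise. The manifold $M=\Hcal\oplus\R$ is
conformally flat, and it is separable when $\Mconj$ is countable.
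\end{proof}

\begin{rem}
The proof of Proposition~\ref{thm:model} uses only the value and the first
derivative of $\nabla\Omega$ along $\gamma$, and these do not change when
$\Omega$ is replaced with $\sin\Omega$. The conformal factor then lies
between $e^{-1}$ and $e$, so the manifold in the Theorem can also be taken
complete.
\end{rem}

\end{section}

\end{document}
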